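\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tp}{\overset{\mathbb{P}}{\to}}
\newcommand{\tj}{\overset{{\rm J_1}}{\Rightarrow}}

\title{A short proof of the functional limit theorems for the number of busy servers in a $G/G/\infty$ queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iksanov, Jedidi and Bouzeffour proved two functional limit theorems for the number of busy servers in a $G/G/\infty$ queue with heavy-tailed service times, one with a random and one with a nonrandom centering. We obtain both, under the original assumptions, from a single martingale argument. The main observation is that the random centering becomes a Riemann sum for the nonrandom one once each customer is weighted by the time to the next arrival. No strong approximation is needed.
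\end{abstract}

\section{Introduction}

Consider independent copies $(\xi_1,\eta_1),(\xi_2,\eta_2),\ldots$ of a vector $(\xi,\eta)$ whose components are positive and may depend on each other in any way. Put $S_0:=0$ and $S_k:=\xi_1+\ldots+\xi_k$ for $k\in\N$. Customer $k\geq 0$ enters a system with infinitely many servers at time $S_k$ and stays there for the time $\eta_{k+1}$. Hence
$$Z(s):=\sum_{k\geq 0}\1_{\{S_k\leq s<S_k+\eta_{k+1}\}},\quad s\in\R$$
servers are busy at time $s$. Let $F$ be the distribution function of $\eta$, and set
$$h(x):=(1-F(x))\1_{\{x\geq 0\}},\quad x\in\R,\qquad a(t):=\int_0^t h(y)\,\dd y=\E(\eta\wedge t),\quad t\geq 0.$$
Our standing assumption is that
\begin{equation}\label{reg}
\mu:=\E\xi<\infty\quad\text{and}\quad 1-F(t)\sim t^{-\beta}\ell(t),\quad t\to\infty,
\end{equation}
where $\beta\in[0,1)$ and $\ell$ varies slowly at $\infty$.

The symbol $\tj$ stands for weak convergence of processes indexed by $u\geq 0$ in the Skorokhod space $D[0,\infty)$ with the $J_1$-topology, and $\tp$ for convergence in probability. By $V_\beta$ we mean a centered Gaussian process with
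$$\E V_\beta(u)V_\beta(v)=u^{1-\beta}-(u-v)^{1-\beta},\quad 0\leq v\leq u.$$
The purpose of this note is to give a simpler proof of the following two results of Iksanov, Jedidi and Bouzeffour \cite{IJB}.

\begin{Theorem}\label{random}
Under \eqref{reg},
$$\frac{Z(ut)-\sum_{k\geq 0}h(ut-S_k)}{\sqrt{\mu^{-1}a(t)}}~\tj~V_\beta(u),\quad t\to\infty.$$
\end{Theorem}

\begin{Theorem}\label{nonrandom}
If \eqref{reg} holds and $\E\xi^r<\infty$ for some $r>2/(1-\beta)$, then
$$\frac{Z(ut)-\mu^{-1}a(ut)}{\sqrt{\mu^{-1}a(t)}}~\tj~V_\beta(u),\quad t\to\infty.$$
\end{Theorem}

These theorems answered two questions of Mikosch and Resnick \cite{MR}. Convergence of one- or finite-dimensional distributions had been studied in \cite{Kaplan,MR,IMM}, and Resnick and Rootz\'en \cite{RR} had obtained the functional limit for Poisson arrivals independent of the service times.

In \cite{IJB} the two theorems require different arguments. For Theorem \ref{random}, finite-dimensional convergence is quoted from \cite{IMM}. Tightness is derived from a martingale moment bound by dyadic chaining, followed by further moment estimates below the finest dyadic scale. For Theorem \ref{nonrandom}, the difference of the two centerings is estimated with the strong approximation of renewal processes from \cite{CHS}, the H\"older continuity of Brownian motion and the laws of the iterated logarithm, separately for $\beta<1/2$ and $\beta\geq 1/2$. Later work on related processes \cite{MV,IR} also splits off the shot noise $\sum_k h(s-S_k)$ and studies it on its own. We know of no other proof of the two theorems.

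We avoid the analysis of this shot noise by allowing weights in the centering.

\begin{Theorem}\label{weighted}
Let $(\xi_k,\eta_k,w_k)_{k\in\N}$ be independent copies of a vector $(\xi,\eta,w)$ with arbitrarily dependent components. Assume \eqref{reg}, and that $w\geq 0$, $\E w=1$ and $\E w^p<\infty$ for some $p>2/(1-\beta)$. Put
$$Q(s):=\sum_{k\geq 0}w_{k+1}h(s-S_k),\quad s\in\R.$$
Then
$$\frac{Z(ut)-Q(ut)}{\sqrt{\mu^{-1}a(t)}}~\tj~V_\beta(u),\quad t\to\infty.$$
\end{Theorem}

Theorem \ref{random} is the case $w=1$. For $w=\xi/\mu$ we have
$$\mu Q(s)=\sum_{k\geq 0}h(s-S_k)(S_{k+1}-S_k).$$
This is a Riemann sum for $a(s)$, and Theorem \ref{nonrandom} follows in a few lines. The weights cost almost nothing in the proof of Theorem \ref{weighted}, which is shortened by a second observation: $Z-Q$ cannot go up much in one unit of time. It is therefore squeezed between two shifts of its own moving average, and Kolmogorov's criterion applies directly to that average.

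Several ingredients are borrowed. Viewing the centered queue length as a martingale in the customer index comes from \cite{IMM}, where it is combined with the martingale central limit theorem, and from \cite{IJB}, where it is combined with Burkholder's inequality. Lemma \ref{mass} is a weighted variant of a standard renewal estimate, compare Lemma 7.3 in \cite{AIM}. The weight $\xi/\mu$ is suggested by Wald's martingale $\sum_k(1-\xi_k/\mu)$, which Daley and Miyazawa \cite{DM} used to decompose the renewal counting process. Using monotonicity to extend Kolmogorov's criterion to processes with jumps is a known device, see \cite{DZ}.

Theorem \ref{weighted}, and with it Theorem \ref{random}, is proved in Section \ref{pr1}, including the convergence of finite-dimensional distributions. Theorem \ref{nonrandom} is deduced in Section \ref{pr2}. Apart from the strong law of large numbers, we rely only on the textbook facts stated in the appendix.

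\section{Proof of Theorems \ref{random} and \ref{weighted}}\label{pr1}

Below, $\|\cdot\|_p$ is the $L_p$-norm, and $C$ is a finite constant which may change from line to line. It depends only on $p$ and the law of $(\xi,\eta,w)$, unless stated otherwise. Note that $p>2$. By Lemma \ref{rv}, $a$ is regularly varying of index $1-\beta$ and $th(t)\sim(1-\beta)a(t)$.

Put $X(x):=\1_{\{0\leq x<\eta\}}-wh(x)$ for $x\in\R$, and let $X_k$ be defined in the same way from $(\eta_k,w_k)$. Then
$$Y(s):=Z(s)-Q(s)=\sum_{k\geq 0}X_{k+1}(s-S_k),\quad s\in\R,$$
and $Y(s)=0$ for $s<0$. Let $\F_k$ be generated by $(\xi_j,\eta_j,w_j)_{j\leq k}$. Since $\E X(x)=0$ and $X_{k+1}$ is independent of $\F_k$, the summands are martingale differences for each fixed $s$.

All our estimates are expressed through the random measure
$$M(B):=\sum_{k\geq 0}(1+w_{k+1})\1_{\{S_k\in B\}},\quad B\subset\R$$
and the identity
\begin{equation}\label{mix}
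h(s-x)=\int\1_{\{s-y<x\leq s\}}\,\dd F(y),\quad s,x\in\R.
\end{equation}
Set $\Lambda(t):=2\max\{M([n,n+1]): n=0,1,\ldots,[t]+1\}$, so that
\begin{equation}\label{unit}
M(I)\leq\Lambda(t)\quad\text{for every interval } I\subset(-\infty,t+1]\text{ of length }|I|\leq 1.
\end{equation}

\begin{Lemma}\label{mass}
For every bounded interval $I$ we have $\|M(I)\|_p\leq C(1+|I|)$. Furthermore, $\Lambda(Tt)/\sqrt{a(t)}\tp 0$ as $t\to\infty$ for every $T>0$.
\end{Lemma}

\begin{proof}
Restarting the walk at the stopping time $\inf\{k:S_k\geq x\}$ shows that $M([x,x+1])$ is stochastically dominated by $M([0,1])$. Since $w_{k+1}$ is independent of $S_k$ and $\Prob\{S_k\leq 1\}\leq e(\E e^{-\xi})^k$, Minkowski's inequality gives
$$\|M([0,1])\|_p\leq\|1+w\|_p\sum_{k\geq 0}(\Prob\{S_k\leq 1\})^{1/p}<\infty.$$
Covering $I$ by unit intervals proves the first claim. Bounding the maximum of the $p$th powers by their sum, we get $\|\Lambda(t)\|_p\leq C(t+2)^{1/p}$. The second claim follows because $1/p<(1-\beta)/2$.
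\end{proof}

For real $s<s'$ and $y>0$, let $\Delta(y)$ be the symmetric difference of $(s-y,s]$ and $(s'-y,s']$. Put
$$g(x):=\Prob\{x\in\Delta(\eta)\}\quad\text{and}\quad G(s,s'):=\sum_{k\geq 0}g(S_k).$$
Thus $g(x)$ is the probability that a customer arriving at time $x$ is present at exactly one of the times $s$ and $s'$.

\begin{Lemma}\label{incr}
For all real $s<s'$,
$$\|G(s,s')\|_p\leq C(1+a(s'-s))\quad\text{and}\quad\|Y(s')-Y(s)\|_p\leq C\sqrt{1+a(s'-s)}.$$
\end{Lemma}

\begin{proof}
The set $\Delta(y)$ consists of two intervals of length $y\wedge(s'-s)$. By Minkowski's inequality and Lemma \ref{mass},
$$\|G(s,s')\|_p\leq\int\|M(\Delta(y))\|_p\,\dd F(y)\leq C\int\big(1+y\wedge(s'-s)\big)\,\dd F(y)=C(1+a(s'-s)).$$
Next, \eqref{mix} gives $|h(s'-x)-h(s-x)|\leq g(x)\leq 1$, whence
$$|X(s'-x)-X(s-x)|\leq\1_{\{x\in\Delta(\eta)\}}+wg(x).$$
Consequently, for $q=2$ and $q=p$,
\begin{equation}\label{cond}
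\sum_{k\geq 0}\E\big(|X_{k+1}(s'-S_k)-X_{k+1}(s-S_k)|^q\,\big|\,\F_k\big)\leq CG(s,s').
\end{equation}
Rosenthal's inequality (Lemma \ref{ros}) now yields
$$\E|Y(s')-Y(s)|^p\leq C\big(\E (G(s,s'))^{p/2}+\E G(s,s')\big)\leq C(1+a(s'-s))^{p/2}.\qedhere$$
\end{proof}

We have to show that $Y_t(u):=Y(ut)/\sqrt{a(t)}$ converges weakly to $\mu^{-1/2}V_\beta(u)$.

\medskip
\noindent{\sc Finite-dimensional distributions.} As $Y(0)=1-w_1$, only positive times need to be considered. We check the two conditions of the martingale central limit theorem (Lemma \ref{clt}).\footnote{The sums may be cut at $k=[t^2]$ to make them finite. With probability tending to one, all later summands vanish together with their conditional covariances.} Lyapunov's condition follows from \eqref{cond} with $s=-1$ and Lemma \ref{incr}:
$$\sum_{k\geq 0}\E|X_{k+1}(ut-S_k)|^p\leq C(1+a(ut+1))=o\big((a(t))^{p/2}\big).$$
It remains to prove that, for $0<v\leq u$ and $f(x,x'):=\E X(x)X(x')$,
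\begin{equation}\label{cov}
\frac{1}{a(t)}\sum_{k\geq 0}f(vt-S_k,ut-S_k)\1_{\{S_k\leq vt\}}~\tp~\frac{u^{1-\beta}-(u-v)^{1-\beta}}{\mu}.
\end{equation}
Expanding the product and using $\E w\1_{\{\eta>x\}}\leq\|w\|_2\sqrt{h(x)}$, we obtain
\begin{equation}\label{f}
|f(x,x')-h(x')|\leq C(h(x))^{3/2},\quad 0\leq x\leq x'.
\end{equation}

Fix $\delta\in(0,v)$ and consider first the terms with $S_k\leq(v-\delta)t$. By \eqref{f} and Lemma \ref{rv}(i), they equal $h(t)((u-S_k/t)^{-\beta}+o(1))$, uniformly in $k$. By the strong law of large numbers, almost surely $t^{-1}\#\{k:S_k\leq zt\}\to z/\mu$ for all $z\geq 0$. The contribution of these terms to the left-hand side of \eqref{cov} therefore converges a.s.\ to
$$\frac{1-\beta}{\mu}\int_0^{v-\delta}(u-z)^{-\beta}\,\dd z=\frac{u^{1-\beta}-(u-v+\delta)^{1-\beta}}{\mu}.$$
By \eqref{f}, the moduli of the remaining terms add up to at most
$$C\sum_{k\geq 0}h(vt-S_k)\1_{\{S_k>(v-\delta)t\}}\leq CG((v-\delta)t,vt).$$
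By Lemma \ref{incr}, the mean of this is at most $C(1+a(\delta t))\sim C\delta^{1-\beta}a(t)$. Letting $\delta\to 0$ proves \eqref{cov}.

\medskip
\noindent{\sc Tightness of the moving average.} Put
$$A(s):=\int_{s-1}^sY(x)\,\dd x\quad\text{and}\quad A_t(u):=A(ut)/\sqrt{a(t)}.$$
The paths of $A_t$ are continuous and $A_t(0)=0$. For $d>0$,
$$A(s+d)-A(s)=\int_0^1\big(Y(s+d-x)-Y(s-x)\big)\,\dd x=\int_s^{s+d}\big(Y(x)-Y(x-1)\big)\,\dd x.$$
Apply Minkowski's inequality and Lemma \ref{incr} to the first integral if $d\geq 1$, and to the second if $d<1$. Since $a(d)\geq h(1)(d\wedge 1)$ and $h(1)>0$, in both cases
$$\|A(s+d)-A(s)\|_p\leq C\sqrt{a(d)}.$$
Choose $\kappa\in(2/p,1-\beta)$. By Lemma \ref{rv}(iii) there are $t_0$ and $C$, depending on $\kappa$, such that
$$\E|A_t(u)-A_t(v)|^p\leq C\Big(\frac{a(|u-v|t)}{a(t)}\Big)^{p/2}\leq C|u-v|^{\kappa p/2}$$
for $|u-v|\leq 1$ and $t\geq t_0$. As $\kappa p/2>1$, Kolmogorov's criterion (Lemma \ref{kol}) shows that $(A_t)_{t\geq t_0}$ is tight in $C[0,T]$ for every $T>0$.

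\medskip
\noindent{\sc Comparison of $Y$ with its moving average.} Let $s\leq s'\leq s+1$ and $s'\leq Tt+1$. Only arrivals can increase $Z$, so $Z(s')-Z(s)\leq M((s,s'])$. By \eqref{mix},
$$Q(s)-Q(s')\leq\int M((s-y,s'-y])\,\dd F(y).$$
In view of \eqref{unit}, these two bounds give $Y(s')-Y(s)\leq 2\Lambda(Tt)$. Averaging over $s'$, and then over $s$ instead, we find that
$$A(s+1)-2\Lambda(Tt)\leq Y(s)\leq A(s)+2\Lambda(Tt),\quad 0\leq s\leq Tt.$$
Hence
$$\sup_{0\leq u\leq T}|Y_t(u)-A_t(u)|\leq\sup_{0\leq u\leq T}|A_t(u+1/t)-A_t(u)|+\frac{2\Lambda(Tt)}{\sqrt{a(t)}}~\tp~0,$$
by the tightness of $(A_t)$ in $C[0,T+1]$ and Lemma \ref{mass}.

It follows that $A_t$ has the same finite-dimensional limits as $Y_t$. Being tight, $A_t$ converges weakly in $C[0,\infty)$ to a continuous version of $\mu^{-1/2}V_\beta$. Since $Y_t-A_t$ tends to zero locally uniformly in probability, $Y_t(u)\tj\mu^{-1/2}V_\beta(u)$. This proves Theorem \ref{weighted}. Taking $w=1$ and any $p>2/(1-\beta)$ gives Theorem \ref{random}.\qed

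\section{Proof of Theorem \ref{nonrandom}}\label{pr2}

Apply Theorem \ref{weighted} with $w=\xi/\mu$ and $p=r$. By Lemma \ref{mass}, it suffices to check that
\begin{equation}\label{riemann}
|Q(s)-\mu^{-1}a(s)|\leq\Lambda(t),\quad 0\leq s\leq t.
\end{equation}
The sum $L(x):=\sum_{k\geq 0}\xi_{k+1}\1_{\{S_k\leq x\}}$ is the first arrival time after $x$ if $x\geq 0$, and it is zero if $x<0$. Thus, by \eqref{unit},
$$0\leq L(x)-x^+\leq\max\{\xi_{k+1}:S_k\leq t\}\leq\mu\Lambda(t),\quad x\leq t.$$
On the other hand, \eqref{mix} and the formula $a(s)=\E(\eta\wedge s)$ give
$$\mu Q(s)=\int\big(L(s)-L(s-y)\big)\,\dd F(y)\quad\text{and}\quad a(s)=\int\big(s-(s-y)^+\big)\,\dd F(y).$$
The two integrands differ by at most $\mu\Lambda(t)$, and \eqref{riemann} follows.\qed

\section{Appendix}

The first lemma combines the uniform convergence theorem, Karamata's theorem and Potter's bound (Theorem 1.5.2, Proposition 1.5.8 and Theorem 1.5.6 in \cite{BGT}).

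\begin{Lemma}\label{rv}
Assume \eqref{reg}.
\begin{itemize}
\item[\rm(i)] $h(xt)/h(t)\to x^{-\beta}$ as $t\to\infty$, locally uniformly in $x\in(0,\infty)$.
\item[\rm(ii)] $a(t)\sim th(t)/(1-\beta)$ as $t\to\infty$.
\item[\rm(iii)] For each $\kappa\in(0,1-\beta)$ there are $t_0>0$ and $C<\infty$ such that $a(y)/a(t)\leq C(y/t)^\kappa$ whenever $0<y\leq t$ and $t\geq t_0$.
\end{itemize}
\end{Lemma}

Potter's bound gives (iii) for $t_0\leq y\leq t$. For $y<t_0$, multiply its instance $y=t_0$ by the inequality $a(y)/a(t_0)\leq y/a(t_0)\leq C(y/t_0)^\kappa$.

The next result is Theorem 2.12 in \cite{HH}. It passes from finite to infinite sums by Fatou's lemma.

\begin{Lemma}\label{ros}
Let $p\geq 2$, and let $(D_k)_{k\in\N}$ be martingale differences with respect to $(\F_k)$ whose sum converges a.s. Then, with $C_p$ depending on $p$ only,
$$\E\Big|\sum_kD_k\Big|^p\leq C_p\Big(\E\Big(\sum_k\E(D_k^2|\F_{k-1})\Big)^{p/2}+\sum_k\E|D_k|^p\Big).$$
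\end{Lemma}

The martingale central limit theorem is used in the following form (Corollary 3.1 in \cite{HH} and the Cram\'er--Wold device).

\begin{Lemma}\label{clt}
For each $t$, let $(D_{t,k})_{1\leq k\leq k_t}$ be square integrable $\R^n$-valued martingale differences with respect to $(\F_k)$. Suppose that, as $t\to\infty$,
$$\sum_k\E|D_{t,k}|^p\to 0\quad\text{and}\quad\sum_k\E(D_{t,k}D_{t,k}^\top|\F_{k-1})~\tp~\Sigma$$
for some $p>2$ and a nonrandom matrix $\Sigma$. Then $\sum_kD_{t,k}$ converges in distribution to a centered Gaussian vector with covariance matrix $\Sigma$.
\end{Lemma}

Finally, Kolmogorov's tightness criterion is Theorem 12.3 in \cite{Bil}.

\begin{Lemma}\label{kol}
Let $(A_t)$ be a family of continuous processes on $[0,\infty)$ with $A_t(0)=0$. Suppose that there are $p>0$, $\gamma>1$ and $C<\infty$ such that $\E|A_t(u)-A_t(v)|^p\leq C|u-v|^\gamma$ for all $t$ and all $u,v\geq 0$ with $|u-v|\leq 1$. Then the family is tight in $C[0,T]$ for every $T>0$.
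\end{Lemma}

\end{document}
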